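\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,tikz,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\wG}{\bm G}
\newcommand{\wF}{\bm F}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\mset}[1]{\{\!\!\{#1\}\!\!\}}

\title{Isospectral magnetic graphs via a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fabila-Carrasco, Lled\'o and Post glue $r$ copies of a finite
  magnetic graph according to a partition of $r$ into $s$ parts. They
  show that different partitions give non-isomorphic graphs whose
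  normalised magnetic Laplacians have the same spectrum. We give a
  short proof of this theorem in full generality. A function on the
  glued graph is a $\C^r$-valued function on the building block, and
  one choice of basis in $\C^r$ splits the Laplacian into $r$ Dirichlet
  Laplacians of the building block. The proof uses no eigenfunctions,
  no symmetry group and no count of eigenvalues.

  The same basis gives the corresponding result for the Kirchhoff
  Laplacian on metric graphs, with arbitrary edge lengths on the
  building block.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kac's question about the shape of a drum~\cite{kac} asks how much
geometry can be recovered from the eigenvalues of a Laplacian. Many of
the known negative answers, among them the planar domains
of~\cite{gww}, descend from the group-theoretic method of
Sunada~\cite{sunada}. A version of that method for metric graphs is
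developed in~\cite{bpbs}. For the normalised Laplacian of a discrete
graph there are also combinatorial constructions. Butler and
Grout~\cite[Examples~1 and~2]{bg} found isospectral families indexed by
the partitions of an integer into a fixed number of parts. Further
families were obtained by eigenvalue interlacing in~\cite{flp-brack}
and by means of Steklov maps in~\cite{km}.

Fabila-Carrasco, Lled\'o and Post~\cite{flp} showed that such a family
can be built from \emph{any} weighted graph $\wG$ with a magnetic
potential. Given vertex sets $V_1\subsetneq V_0$ and a partition $A$ of
$r$ into $s$ parts, they glue $r$ copies of $\wG$ to a graph
$\wF_{A,V_1}$. Their main theorem~\cite[Theorem~5.8]{flp} says that for
fixed $r$ and $s$ these graphs are isospectral and pairwise
non-isomorphic.\footnote{Statement numbers in~\cite{flp}
  and~\cite{km} refer to the arXiv versions.} Their proof is the only
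one in this generality that we know of. It builds three families of
eigenfunctions, two of them from roots of unity. It then checks the
eigenvalue equation at each type of vertex, checks orthogonality, and
counts the eigenfunctions to see that none is missing.

In this article these steps are replaced by two observations.
\begin{itemize}
\item The Laplacian of $\wF_{A,V_1}$ applies the Laplacian of $\wG$ on
  each copy and then averages over the copies that meet at a vertex.
\item These averages are the orthogonal projections onto three nested
  subspaces of $\C^r$, of dimensions $1$, $s$ and $r$. In a suitable
  basis they just delete coordinates, and deleting a coordinate at a
  vertex is a Dirichlet condition.
\end{itemize}
This gives the spectrum at once (Theorem~\ref{thm:spec}), and with it
the main theorem (Theorem~\ref{thm:main}). The argument uses only
elementary linear algebra and no result of~\cite{flp}. It also shows
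that one family of eigenfunctions in~\cite{flp} needs a correction
(Remark~\ref{rem:eigenfunctions}).

The ingredients have precedents. Recombining the restrictions of a
function to congruent pieces by a constant matrix is the
\emph{transplantation} method of Buser and
B\'erard~\cite{buser,berard}. Vertex conditions on discrete graphs are
described by subspaces and their projections in~\cite{post}. For spaces
glued from copies of a base space, Steinhurst and Teplyaev~\cite{st}
split a function into its mean over the copies and a remainder.
Closest to our argument, Kurasov and Muller~\cite[Section~4]{km}
diagonalise the Steklov maps of particular metric graphs, for the
partitions $4=1+3=2+2$, in the very bases that we use in
Section~\ref{sec:example}. Our contribution is to apply such a basis to
the Laplacian itself, for every building block and every partition.

\subsection*{Structure of the article}
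Section~\ref{sec:graphs} fixes the notation, and
Section~\ref{sec:example} shows the idea on a pair of graphs with seven
vertices. Section~\ref{sec:main} contains the construction and all
proofs, and does not depend on the example. In
Section~\ref{sec:conclusions} we compare the argument with other
methods.

\section{Magnetic graphs and their Laplacians}
\label{sec:graphs}

We follow the conventions of~\cite{flp}. Spectra and partitions of
integers are multisets, written $\mset{\cdots}$. The symbol $\uplus$
adds multiplicities, and the superscript $(k)$ multiplies them by $k$.
An \emph{$s$-partition of $r$} is a multiset of $s$ positive integers
with sum $r$.

\subsection{Magnetic graphs}
A graph $G$ has a finite vertex set $V$ and a finite set $E$ of
directed edges. An edge $e$ runs from $\partial_-e$ to $\partial_+e$
and has a reverse edge $\bar e\ne e$. Loops and parallel edges are
allowed. We write $E_v$ for the set of edges starting at $v$, and we
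assume $\deg v:=|E_v|\ge1$ for all $v$. A \emph{magnetic graph}
$\wG=(G,\alpha,w)$ carries in addition weights $w_e=w_{\bar e}>0$ and a
potential $\alpha_e=-\alpha_{\bar e}\in\mathbb R/2\pi\mathbb Z$. The
weighted degree is $\deg^w v:=\sum_{e\in E_v}w_e$.

\subsection{Normalised and Dirichlet Laplacians}
\begin{definition}[magnetic Laplacians]
  The \emph{normalised magnetic Laplacian} of $\wG$ acts on functions
  $f\colon V\to\C$ by
  \begin{equation}
    \label{eq:lapl}
    (\Delta_{\wG}f)(v)=\frac1{\deg^w v}\sum_{e\in E_v}
    w_e\bigl(f(v)-\e^{\im\alpha_e}f(\partial_+e)\bigr).
  \end{equation}
  For $D\subset V$, the \emph{Dirichlet Laplacian} $\Delta_{\wG^+_D}$
  acts on the functions vanishing on $D$: it applies $\Delta_{\wG}$ and
  then resets the values on $D$ to zero. The spectra of these operators
  are denoted by $\sigma(\wG)$ and $\sigma(\wG^+_D)$.
\end{definition}
Both operators are self-adjoint for the vertex weight $\deg^w$. Note
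that $\Delta_{\wG^+_\emptyset}=\Delta_{\wG}$ and that $\sigma(\wG^+_V)$
is empty. We also use~\eqref{eq:lapl} for functions with values in
$\C^r$.

\subsection{Metric graphs}
This subsection is needed only for Corollary~\ref{cor:metric}. Giving
each undirected edge of $G$ a positive length produces a compact metric
graph $\overline G$. Let $H^1(\overline G)$ be the space of continuous
functions on $\overline G$ that are of class $H^1$ on each edge. The
\emph{Kirchhoff Laplacian} is the self-adjoint operator in
$L^2(\overline G)$ associated with the closed form $\int|f'|^2$ on
$H^1(\overline G)$. Restricting the form to the functions vanishing on
$D\subset V$ imposes Dirichlet conditions on $D$. These operators have
discrete spectra (see~\cite[Sections~1.4 and~3.1]{bk}), which we denote
by $\sigma(\overline G)$ and $\sigma(\overline G{}^+_D)$.

\section{A motivating example}
\label{sec:example}

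Take four copies of the path $v_1v_2v_3$, with $w=1$ and $\alpha=0$.
Merge all four copies of $v_1$, and merge the copies of $v_3$ in groups
of sizes $A=\mset{1,3}$ or $B=\mset{2,2}$ (Figure~\ref{fig:pair}). This
pair appears in~\cite[Example~2]{bg} and in~\cite[Section~4]{km}.

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[vx/.style={circle,draw,fill=black,inner sep=0pt,
      minimum size=1.3mm}]
    \draw (-4,0) -- (-4,1) node[vx,label=left:{$v_2$}]{}
                 -- (-4,2) node[vx,label=left:{$v_3$}]{};
    \node[vx,fill=white,label=left:{$v_1$},label=below:{$G$}] at (-4,0) {};
    \foreach \x/\t in {-1.2/-1.2,-0.4/0.4,0.4/0.4,1.2/0.4}
      \draw (0,0) -- (\x,1) node[vx]{} -- (\t,2) node[vx]{};
    \node[vx,fill=white,label=below:{$F_{A,V_1}$}] at (0,0) {};
    \begin{scope}[xshift=4.5cm]
      \foreach \x/\t in {-1.2/-0.8,-0.4/-0.8,0.4/0.8,1.2/0.8}
        \draw (0,0) -- (\x,1) node[vx]{} -- (\t,2) node[vx]{};
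      \node[vx,fill=white,label=below:{$F_{B,V_1}$}] at (0,0) {};
    \end{scope}
  \end{tikzpicture}
  \caption{The building block and the two glued graphs. In the notation
    of Section~\ref{sec:main}, $V_0=\{v_1,v_3\}$ and $V_1=\{v_1\}$.}
  \label{fig:pair}
\end{figure}

Collect the values of a function at the copies of $v_1,v_2,v_3$ in
vectors $x,y,z\in\C^4$. Then $x$ is constant, $y$ is arbitrary, and $z$
is constant on each group. The Laplacian is
\[
  (x,y,z)\longmapsto
  \bigl(x-\Pi y,\;\; y-\tfrac12(x+z),\;\; z-\Pi'y\bigr),
\]
where $\Pi$ averages over all four entries and $\Pi'$ averages within
each group. Now use the orthogonal basis
\begin{align*}
  &(1,1,1,1),\quad(3,-1,-1,-1),\quad(0,2,-1,-1),\quad(0,0,1,-1)
  &&\text{for $A$,}\\
  &(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,0,0),\quad(0,0,1,-1)
  &&\text{for $B$.}
\end{align*}
In both cases $\Pi$ keeps only the first coordinate and $\Pi'$ keeps
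only the first two. In the new coordinates $(x_1,y_1,z_1)$,
$(y_2,z_2)$, $y_3$, $y_4$, both Laplacians therefore have the matrix
\[
  \begin{pmatrix}1&-1&0\\-\frac12&1&-\frac12\\0&-1&1\end{pmatrix}
  \oplus\begin{pmatrix}1&-\frac12\\-1&1\end{pmatrix}
  \oplus(1)\oplus(1).
\]
The blocks are the Laplacian of the path with Dirichlet conditions on
$\emptyset$, on $\{v_1\}$, and (twice) on $\{v_1,v_3\}$.

\section{Contracted frame unions and their spectra}
\label{sec:main}

Fix a magnetic graph $\wG=(G,\alpha,w)$, subsets
$V_1\subset V_0\subset V$ and an $s$-partition $A=\mset{a_1,\dots,a_s}$
of $r$.

\subsection{The construction}
\begin{definition}[contracted frame union,
  {\cite[Definitions~4.1 and~5.5]{flp}}]
  The \emph{frame member} $\wF_a$ consists of $a$ copies of $\wG$ in
  which, for each $v\in V_0$, the $a$ copies of $v$ are merged. The
  \emph{contracted frame union} $\wF_{A,V_1}$ is the disjoint union of
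  $\wF_{a_1},\dots,\wF_{a_s}$ in which, for each $v\in V_1$, the $s$
  vertices coming from $v$ are merged. All edges are kept, with their
  weights and potentials. The underlying graph is denoted by
  $F_{A,V_1}$.
\end{definition}

Number the copies of $\wG$ by $J=\{1,\dots,r\}$, and let $J_i\subset J$
consist of the $a_i$ copies in the $i$-th frame member. The copies of a
vertex $v$ are merged according to the set partition
\[
  \cP_v:=
  \begin{cases}
    \{J\},& v\in V_1,\\
    \{J_1,\dots,J_s\},& v\in V_0\setminus V_1,\\
    \{\{1\},\dots,\{r\}\},& v\in V\setminus V_0.
  \end{cases}
\]
Thus the vertices of $F_{A,V_1}$ are the pairs $(v,C)$ with
$C\in\cP_v$. The edges starting at $(v,C)$ are the copies $(e,j)$ with
$e\in E_v$ and $j\in C$. In particular,
\begin{equation}
  \label{eq:deg}
  \deg(v,C)=|C|\deg v
  \qquad\text{and}\qquad
  \deg^w(v,C)=|C|\deg^w v.
\end{equation}

\subsection{The spectrum and the main theorem}
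\begin{theorem}[spectrum of a contracted frame union]
  \label{thm:spec}
  We have
  \[
    \sigma(\wF_{A,V_1})=\sigma(\wG)\uplus\sigma(\wG^+_{V_1})^{(s-1)}
    \uplus\sigma(\wG^+_{V_0})^{(r-s)}.
  \]
\end{theorem}
\begin{proof}
  Write $\wF=\wF_{A,V_1}$, and let $W_v\subset\C^r$ be the space of
  vectors that are constant on each class of $\cP_v$. The orthogonal
  projection $\Pi_v$ onto $W_v$ replaces each entry of a vector by the
  mean over its class. A function on $\wF$ is the same as a map
  $f\colon V\to\C^r$ with $f(v)\in W_v$ for all $v$, the entry $f(v)_j$
  being the value at the $j$-th copy of $v$. By~\eqref{eq:lapl}
  and~\eqref{eq:deg}, the value of $\Delta_{\wF}f$ at $(v,C)$ is
  \[
    \frac1{|C|}\sum_{j\in C}\;\frac1{\deg^w v}\sum_{e\in E_v}
    w_e\bigl(f(v)_j-\e^{\im\alpha_e}f(\partial_+e)_j\bigr).
  \]
  In other words,
  \begin{equation}
    \label{eq:key}
    (\Delta_{\wF}f)(v)=\Pi_v\bigl((\Delta_{\wG}f)(v)\bigr).
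  \end{equation}

  The constant vectors form a line inside the $s$-dimensional space of
  vectors that are constant on each $J_i$. Choose an orthonormal basis
  $\xi_1,\dots,\xi_r$ of $\C^r$ such that $\xi_1$ spans this line and
  $\xi_1,\dots,\xi_s$ span this space. Put
  \[
    D_1=\emptyset,\qquad D_2=\dots=D_s=V_1,\qquad
    D_{s+1}=\dots=D_r=V_0.
  \]
  Then $W_v$ is spanned by the $\xi_k$ with $v\notin D_k$. Hence the
  functions on $\wF$ are exactly the sums $f=\sum_k f_k\xi_k$ in which
  each $f_k\colon V\to\C$ vanishes on $D_k$, and~\eqref{eq:key} becomes
  \[
    (\Delta_{\wF}f)(v)
    =\sum_{k\,:\,v\notin D_k}(\Delta_{\wG}f_k)(v)\,\xi_k
    =\sum_{k=1}^r\bigl(\Delta_{\wG^+_{D_k}}f_k\bigr)(v)\,\xi_k .
  \]
  So the linear bijection $f\mapsto(f_1,\dots,f_r)$ turns
  $\Delta_{\wF}$ into $\bigoplus_{k=1}^r\Delta_{\wG^+_{D_k}}$.
\end{proof}

\begin{theorem}[main theorem]
  \label{thm:main}
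  Let $\wG$ be a magnetic graph, let $V_1\subset V_0\subset V$, and let
  $A$ and $B$ be different $s$-partitions of $r$. Then $\wF_{A,V_1}$
  and $\wF_{B,V_1}$ are isospectral. If $V_1\ne V_0$, their underlying
  graphs have different degree multisets, so they are not isomorphic.
\end{theorem}
\begin{proof}
  The spectrum in Theorem~\ref{thm:spec} depends on the partition only
  through $r$ and $s$. By~\eqref{eq:deg}, the sum of the $m$-th powers
  of the degrees of $F_{A,V_1}$ is
  \[
    r^m\sum_{v\in V_1}(\deg v)^m
    +\Bigl(\sum_{i=1}^s a_i^m\Bigr)
      \sum_{v\in V_0\setminus V_1}(\deg v)^m
    +r\sum_{v\in V\setminus V_0}(\deg v)^m .
  \]
  If $V_1\ne V_0$, the sum over $V_0\setminus V_1$ is positive. Equal
  degree multisets would then give $\sum_{a\in A}a^m=\sum_{b\in B}b^m$
  for $m=1,\dots,s$. By Newton's identities this implies
  $\prod_{a\in A}(t-a)=\prod_{b\in B}(t-b)$, that is, $A=B$.
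\end{proof}

\begin{remark}[the hypotheses]
  The condition $r\ge4$ of~\cite[Theorem~5.8]{flp} holds automatically
  when two different $s$-partitions exist. The condition $V_1\ne V_0$
  appears in the abstract of~\cite{flp} and is left implicit in that
  theorem. It is necessary, because $\wF_{A,V_0}=\wF_r$ for every $A$.
\end{remark}

\subsection{Metric graphs}
The next statement contains~\cite[Corollary~5.9]{flp}, where all edges
have length one.

\begin{corollary}[isospectral metric graphs]
  \label{cor:metric}
  Give the edges of $G$ arbitrary positive lengths, and use the same
  lengths on every copy. Then
  \[
    \sigma(\overline F_{A,V_1})=\sigma(\overline G)
    \uplus\sigma(\overline G{}^+_{V_1})^{(s-1)}
    \uplus\sigma(\overline G{}^+_{V_0})^{(r-s)}.
  \]
  If $V_1\ne V_0$, different $s$-partitions of $r$ give isospectral
  metric graphs that are not homeomorphic.
\end{corollary}
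\begin{proof}
  We keep the notation of the proof of Theorem~\ref{thm:spec}.
  Restriction to the copies identifies $L^2(\overline F_{A,V_1})$ with
  $L^2(\overline G,\C^r)$. The form domain becomes the space of
  $f\in H^1(\overline G,\C^r)$ with $f(v)\in W_v$ for all $v\in V$.
  Writing $f=\sum_kf_k\xi_k$, this means that each $f_k$ lies in
  $H^1(\overline G)$ and vanishes on $D_k$. Since
  $|f|^2=\sum_k|f_k|^2$ and $|f'|^2=\sum_k|f_k'|^2$, the map
  $f\mapsto(f_1,\dots,f_r)$ is unitary and carries the Kirchhoff form
  to the direct sum of the forms with Dirichlet conditions on
  $D_1,\dots,D_r$. The formula follows.

  Now let $V_1\ne V_0$ and $A\ne B$. The graphs $F_{A,V_1}$ and
  $F_{B,V_1}$ have the same number $\sum_v|\cP_v|$ of vertices but
  different degree multisets. So for at least two values of $d$, and
  hence for some $d\ne2$, they have different numbers of vertices of
  degree $d$. For $d\ne2$ this number is a topological invariant.
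\end{proof}

\subsection{Further remarks}
\begin{remark}[eigenfunctions]
  \label{rem:eigenfunctions}
  Let $g$ be an eigenfunction of $\Delta_{\wG^+_{V_1}}$ and let
  $\varepsilon\ne1$ be an $s$-th root of unity. The proof
  of~\cite[Theorem~5.7]{flp} uses, as an eigenfunction of
  $\wF_{A,V_1}$, the function equal to $\varepsilon^ig$ on the $i$-th
  frame member. This function vanishes at $v\in V_1$, but
  by~\eqref{eq:key} its Laplacian there is
  \[
    \frac1r\Bigl(\sum_{i=1}^s a_i\varepsilon^i\Bigr)(\Delta_{\wG}g)(v).
  \]
  This need not be zero when the parts are unequal, and it is non-zero
  for $A=\mset{1,3}$ in Section~\ref{sec:example}. Replacing
  $\varepsilon^i$ by $\varepsilon^i/a_i$ gives a vector orthogonal to
  $\xi_1$, and hence a true eigenfunction. The statement of that
  theorem is unaffected.
\end{remark}

\begin{remark}[more levels of gluing]
  Let $(\cP_v)_{v\in V}$ be any family of set partitions of $J$ that is
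  totally ordered by refinement, and glue $r$ copies of $\wG$
  accordingly. The spaces $W_v$ are again nested, so the proof of
  Theorem~\ref{thm:spec} gives the spectrum
  \[
    \biguplus_{k=1}^r\sigma(\wG^+_{D_k}),
    \qquad D_k=\{\,v\in V : |\cP_v|<k\,\}.
  \]
  It depends only on the numbers $|\cP_v|$. The ordering cannot be
  dropped. Take four copies of a single edge, glued by $12|34$ at one
  end. Gluing the other end by $12|34$ gives two double edges, with
  spectrum $\mset{0,0,2,2}$. Gluing it by $13|24$ gives a $4$-cycle,
  with spectrum $\mset{0,1,1,2}$.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

The last section of~\cite{flp} discusses how the construction relates
to Sunada's method. The proof above shows that it is a transplantation.
Let $U$ be the unitary $r\times r$ matrix that sends the basis chosen
for $A$ to the basis chosen for $B$. Then $f\mapsto Uf$ intertwines the
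two Laplacians, in the discrete and in the metric case. The matrix $U$
depends only on the two partitions, which explains why $\wG$, $V_0$ and
$V_1$ can be chosen freely. Transplantation matrices often come from an
equivalence of induced representations~\cite{berard,bpbs}. Here $U$
exists because any two flags in $\C^r$ with the same dimensions are
unitarily equivalent.

The approach of~\cite{km} through Steklov maps treats separately the
eigenfunctions that vanish on the contact vertices. No such distinction
arises here, since the whole operator is decomposed. Finally, the
normalisation of the Laplacian enters at exactly one point:
by~\eqref{eq:deg}, it turns the sum over the copies meeting at a vertex
into a mean, and taking means is an orthogonal projection.

\end{document}
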